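\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\MVP}{\textsf{MVP}}
\newcommand{\Martingale}{\textsf{Martingale}}
\newcommand{\Relay}{\textsf{Relay}}
\newcommand{\fishmonger}{\textsf{Fishmonger}}
\newcommand{\PCSA}{\textsf{PCSA}}
\newcommand{\LogLog}{\textsf{LogLog}}
\newcommand{\HyperLogLog}{\textsf{HyperLogLog}}
\allowdisplaybreaks

\title{Mergeable Cardinality Estimation at the Martingale Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Users of cardinality sketches currently choose between accuracy and mergeability. On a single stream, the \Martingale{} transform attains a memory-variance product (\MVP) of $H_0/2\approx1.63$. When summaries must be merged, the best known \MVP{} is $H_0/I_0\approx1.98$. We show that the smaller constant survives arbitrary merging.
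\begin{itemize}
\item We give a fully mergeable summary, \Relay{} \fishmonger, with limiting $\MVP=H_0/2$. The guarantee holds for every pattern of merges, however the merged sets overlap. The summary consists of an order-independent sketch and one number that depends on the order of the merges.
\item The approach also improves \HyperLogLog. Under arbitrary merges, $m$ smoothed registers and $o(m)$ extra bits give standard error $0.903/\sqrt m$, in place of $1.04/\sqrt m$.
\item The constant $H_0/2$ is optimal among summaries that attach historical information to an order-independent sketch and update it only when that sketch changes. This holds even if the history is stored free of charge and the estimator is biased.
\end{itemize}
\end{abstract}

\section{Introduction}

The \emph{cardinality estimation} problem is to approximate the number $\lambda$ of distinct elements in a multiset over $[U]$, using a small summary of it. We work in the \textsc{random oracle model}, where elements have independent hash values that cost nothing to store. The \emph{relative mean squared error} (relative MSE) of an estimate $\hat\lambda$ is $\lambda^{-2}\E(\hat\lambda-\lambda)^2$. Following Pettie, Wang, and Yin~\cite{PWY21}, we compare schemes by their limiting \emph{memory-variance product} (\MVP), which we take to be the size in bits times the relative MSE, as the size grows.

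Large data sets are usually summarized in pieces, and the summaries are then merged. The literature uses the word ``mergeable'' in two senses.

\begin{definition}\label{def:strict}
A sketch $S$ is \emph{\textbf{strictly mergeable}} if $S(X)$ is a function of the set of hash values of $X$, and $S(A\cup B)$ is determined by $S(A)$ and $S(B)$.
\end{definition}

\begin{definition}[cf.~\cite{ACHPWY13}]\label{def:summary}
A \emph{merge graph} is a directed acyclic graph, fixed independently of the oracle. Each source represents a singleton subset of $[U]$, with repetitions allowed. Every other node has an ordered pair of inputs and represents the union of their sets. An $M$-bit \emph{\textbf{mergeable summary}} assigns an $M$-bit string to each singleton, has a rule that merges two such strings into one, and has an estimator. It has relative MSE $\epsilon^2$ \emph{on $N$ nodes} if the relative MSE is at most $\epsilon^2$ at each node of each merge graph with at most $N$ nodes.
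\end{definition}

Definition~\ref{def:summary} is the usual requirement for quantile and heavy-hitter summaries: size and accuracy must survive any sequence of merges. It covers streams, aggregation trees, and gossip protocols. For cardinality estimation, the best \MVP{} known under either definition has been that of \fishmonger~\cite{PW21}, namely $H_0/I_0\approx1.98$, where
\[
H_0=\frac1{\ln2}+\sum_{k\ge1}\frac{\log_2(1+1/k)}k,\qquad I_0=\frac{\pi^2}6 .
\]
For a single stream, Pettie, Wang, and Yin~\cite{PWY21} obtained $H_0/2\approx1.63$. The difference has been understood as the price of merging. We prove that under Definition~\ref{def:summary} this price need not be paid.

\begin{itemize}
\item There is a mergeable summary with relative MSE $\epsilon^2$ on $N$ nodes that uses
\[
(H_0/2+\delta)\,\epsilon^{-2}+O_\delta\big(\log(NU/\epsilon)\log\log U\big)
\]
bits, for any fixed $\delta>0$ (Theorem~\ref{thm:main}). The guarantee holds at all cardinalities from $1$ to $U$.
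\item A simpler merge rule for $m$ smoothed \LogLog{} registers gives relative MSE $0.815/m$ (Theorem~\ref{thm:ll}). In the limit this saves about a quarter of the registers used by \HyperLogLog.
\item No strictly mergeable sketch has \MVP{} below $H_0/2$, even when its estimator is told the entire history of its state changes (Theorem~\ref{thm:lower}). So $H_0/2$ is the exact constant for such summaries, both on one stream and under arbitrary merges.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textsc{Summary}&\textsc{Can be merged}&\textsc{Relative MSE}&\textsc{Limiting} \MVP\\\hline
\fishmonger~\cite{PW21}&yes&$0.608/m$&$H_0/I_0\approx1.98$\\
\Martingale{} \fishmonger~\cite{PWY21}&no&$0.5/m$&$H_0/2\approx1.63$\\
\Relay{} \fishmonger{} (\textbf{new})&yes&$0.5/m$&$H_0/2\approx1.63$\\\hline
\HyperLogLog~\cite{FFGM07}&yes&$1.08/m$&$1.08\log\log U$\\
\Martingale{} \LogLog~\cite{Cohen15,Ting14}&no&$0.693/m$&$0.693\log\log U$\\
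\Relay{} \LogLog{} (\textbf{new})&yes&$0.815/m$&$0.815\log\log U$\\\hline
\end{tabular}
\caption{Leading terms, with merging as in Definition~\ref{def:summary}. The first three summaries occupy about $H_0m$ bits. The last three have $m$ registers, counted as $\log\log U$ bits each.}
\end{table}

\subsection{Prior Work: Mergeable Sketches}

Flajolet and Martin's \PCSA~\cite{FM85} records which cells, of geometrically decreasing probability, have been hit by a hash value. \LogLog~\cite{DF03} and \HyperLogLog~\cite{FFGM07} keep only the highest hit cell of each column. Lang~\cite{Lang17} found experimentally that compressed \PCSA{} is the more efficient design. Pettie and Wang~\cite{PW21} proved that its \MVP{} is $H_0/I_0$ and that this is optimal for \emph{linearizable} sketches, a subclass of the strictly mergeable ones. Jiang, Wang, and Yao~\cite{JWY26} recently showed that the linearizable optimum rises to about $2.46$ if the encoding may never overflow.

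These lower bounds concern estimators that see only an order-independent state, as does the conjecture~\cite{PW21,PWY21} that $H_0/I_0$ is optimal for all strictly mergeable sketches. Our results do not contradict them. They show that one order-dependent number is enough to get below $H_0/I_0$.

\subsection{Prior Work: Non-Mergeable Sketches}

The \Martingale{} transform is due to Cohen~\cite{Cohen15} and Ting~\cite{Ting14}. It keeps a running estimate beside a sketch, and adds $1/P$ to it whenever the sketch changes, where $P$ was the probability of a change. Pettie, Wang, and Yin~\cite{PWY21} computed its limiting variance, and proved that $H_0/2$ is the optimal \MVP{} when the underlying sketch is linearizable and scale-invariant. The running estimate is normally discarded at the first merge. For example, the Apache DataSketches library~\cite{DataSketches} lists error coefficients of $0.83$ and $0.59$ for its versions of \HyperLogLog{} and compressed \PCSA{} without merging, and $1.04$ and $0.69$ with merging.

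The closest earlier work is by Ting~\cite{Ting16}, who showed that the running estimates of \textsf{MinCount} sketches can be reused to improve estimates of unions and intersections. The idea of carrying such an estimate through a union is his. Ertl~\cite{Ertl17} estimated set differences from two \HyperLogLog{} sketches by maximum likelihood. We know of no earlier guarantee over all merge graphs with an \MVP{} below $H_0/I_0$.

\subsection{The Poissonized Dartboard}

We use a smoothed and Poissonized form of \PCSA, as in~\cite{PW21}. There is a cell for each $i\in\mathbb Z$, with \emph{rate} $p_i=e^{-i/m}$. Each element \emph{hits} cell $i$ with probability $1-e^{-p_i}$, independently over all elements and cells. Let $Z_i(X)$ indicate that no element of $X$ hits cell $i$. The sketch $S(X)=(Z_i(X))_i$ is strictly mergeable. Its bits are independent, and $\E Z_i(X)=e^{-p_i|X|}$. For a nonempty finite $X$, almost surely $Z_i=0$ for all small enough $i$ and $Z_i=1$ for all large enough $i$, so the state space is countable.

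Integrals without limits are over $p\in(0,\infty)$. If $G$ has total variation $\TV(G)$ and $G(p)/p$ is integrable, then a Riemann sum in the variable $\ln p$ gives
\begin{equation}\label{eq:riemann}
\Big|\frac1m\sum_iG(p_i)-\int G(p)\frac{dp}p\Big|\le\frac{\TV(G)}m .
\end{equation}
From~\cite{PW21} we take the identity $\int h(e^{-p})\,dp/p=H_0$, where $h$ is the binary entropy in bits.

\subsection{Organization}

Section~\ref{sec:relay} defines \Relay{} \fishmonger. Section~\ref{sec:found} proves the two inequalities on which it rests, and Section~\ref{sec:analysis} turns them into bounds on error and space. Section~\ref{sec:ll} treats \LogLog, and Section~\ref{sec:opt} proves the lower bound.

\section{The Relay Sketch}\label{sec:relay}

For a merge $T=A\cup B$ we always write
\[
t=|T|,\qquad a=|A|,\qquad b=|T\setminus A|,\qquad d=|T\setminus B|,\qquad \tau=t-b/2 .
\]
Thus $b+d\le t$, and $|A|\ge|B|$ exactly when $b\le d$.

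\paragraph{Design Philosophy.}
While a stream grows from $a$ to $t$ elements, the variance of \Martingale{} \PCSA{} grows by about $(t^2-a^2)/(2m)=b\tau/m$. We treat this as the budget of a merge. The natural rule is to take the running estimate of the larger input $A$, and add an estimate of $b$ made from the cells that $A$ did not hit. This exceeds the budget, by about $3.4\%$ when $b=a$, because a merge does not reveal the order in which those cells were hit.

However, a merge reveals something that the \Martingale{} estimator ignores: which of the cells hit by $A$ were also hit by $B$. From this we build a correction of mean zero that brings the merge within budget. The difficulty is that the correction involves old elements, so it is correlated with the errors of earlier merges, in a way that the merge graph controls. We choose its shape so that all these correlations are nonpositive to leading order.

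\medskip
The construction has constants $\beta,\gamma>0$ (small) and $K$ (large).

\paragraph{The pilot.}
All choices are made by a small, coarse sketch with its own independent hash values. This keeps them independent of the errors of the main sketch.

\begin{lemma}\label{lem:pilot}
There is a strictly mergeable sketch of $O_\gamma(\log(NUm)\log\log U)$ bits whose estimate $\tilde x\in[1,U]$ of $x=|X|$ is monotone in $X$, and which on any merge graph with $N$ nodes satisfies $|\ln(\tilde x/x)|\le\gamma$ at all nodes, with probability at least $1-(mU)^{-2}$.
\end{lemma}
\begin{proof}
Give each element $k$ independent $\mathrm{Exp}(1)$ values, with $k$ odd, and let $E_j$ be the minimum over $X$ of the $j$th value. Store each $(\ln2)/E_j$, clipped to $[1,U]$ and rounded down to a power of $e^{\gamma/2}$. Let $\tilde x$ be the median. Each $(\ln 2)/E_j$ exceeds $xe^{\gamma/2}$ with probability $1/2-\Omega(\gamma)$, and is below $xe^{-\gamma/2}$ with probability $1/2-\Omega(\gamma)$. By Hoeffding's inequality and a union bound, $k=O(\gamma^{-2}\log(NUm))$ suffices.
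\end{proof}

We call the pilot \emph{good} if it is accurate at all nodes in this sense. A tilde marks a quantity computed from the pilot. In particular, $\tilde b=\tilde t-\tilde a$, and $\tilde d$ is $\tilde t$ minus the pilot estimate of $|B|$.

\paragraph{Difference estimators.}
Let $R(X)=m^{-1}\sum_ip_iZ_i(X)$, and let $\hat x$ be $1/R(X)$ clipped to $[\tilde x/2,2\tilde x]$. For a \emph{weight} $g:(0,\infty)\to\mathbb R$ define
\[
\Phi_g(X,y)=\frac1m\sum_ig(p_i)\big(1-Z_i(X)e^{p_iy}\big).
\]
This has mean zero when $y=|X|$. Given a scale $r$, let $g^r$ equal $g$ on $(0,K/r]$ and zero beyond. For $X\subseteq T$ put
\[
D_r(g;X,T)=(\hat t-\hat x)\int g\,dp\;+\;\Phi_{g^r}(T,\hat t)-\Phi_{g^r}(X,\hat x).
\]
This is a one-step (Newton) estimate of $|T\setminus X|\int g\,dp$. For fixed $g$ and $r$ it telescopes along a chain of sets.

\paragraph{The weights.}
For $0<b,d\le t$ and $w\ge0$, define
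\begin{equation}\label{eq:weights}
\mu_u(p)=e^{pt}\,\frac{1-e^{-pu}}p,\qquad
\psi(p)=w(1-pt)e^{-pt},\qquad Q=\psi\mu_d,\qquad
\varphi=\frac{V-Q}{\mu_b},
\end{equation}
where the constant $V$ is determined by $\int\varphi\,dp=1$. Note that $\int\psi\,dp=0$. The \emph{standard} value of $w$ is
\begin{equation}\label{eq:w}
w=\frac{b^2\tau\,(t+2d)}{(b+d)(t+d)^2}.
\end{equation}

\paragraph{The merge rule.}
The summary of $X$ consists of $S(X)$, the pilot, and a number $\hat\lambda$. For a singleton, $\hat\lambda=1$. To merge two summaries, first merge their sketches and pilots. Let $A$ be the input with the larger pilot estimate, taking the first input in a tie, and let $B$ be the other.
\begin{description}
\item[Rule 1 (short merge).] If $\tilde t\le e^\beta\tilde a$, let $r$ be $\tilde a$ rounded down to a power of $e^\beta$, and set
\[\hat\lambda_T=\hat\lambda_A+D_r(re^{-pr};A,T).\]
\item[Rule 2 (long merge).] Otherwise compute $\tilde\varphi,\tilde\psi$ from $(\tilde t,\tilde b,\tilde d)$ by \eqref{eq:weights} and \eqref{eq:w}, and set
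\[\hat\lambda_T=\hat\lambda_A+D_{\tilde t}(\tilde\varphi;A,T)+D_{\tilde t}(\tilde\psi;B,T).\]
\end{description}
A query returns $\hat\lambda$ clipped to $[0,U]$. \Relay{} \fishmonger{} is this summary, encoded as in Section~\ref{sec:space}.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a constant $C$ such that, for all $\epsilon\in(0,1/2]$, $N\ge1$, and $U\ge4$, \Relay{} \fishmonger{} with suitable parameters is a mergeable summary with relative MSE $\epsilon^2$ on $N$ nodes, and its size in bits is at most
\[
(H_0/2+\delta)\,\epsilon^{-2}+C\log(NU/\epsilon)\log\log U .
\]
\end{theorem}

The proof is completed in Section~\ref{sec:space}.

\paragraph{Implementation Considerations.}
We count the size of the stored summary, and not the time or scratch space of a merge. We have not optimized $C$. Like \fishmonger, the encoding overflows with small probability. Unlike the \Martingale{} estimate, ours need not be exactly unbiased. Both effects are included in the MSE.

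\section{Foundations of the Relay Rule}\label{sec:found}

\subsection{Steps and Their Covariance}

The variables $Z_i(X)e^{p_i|X|}$ and $Z_i(Y)e^{p_i|Y|}$ have mean $1$ and covariance $e^{p_i|X\cap Y|}-1$. We therefore introduce formal vectors $v(g,X)$, linear in $g$, with
\[
\langle v(g,X),v(g',Y)\rangle=\int g(p)g'(p)\,\frac{e^{p|X\cap Y|}-1}p\,dp .
\]
This form is positive semidefinite, being an integral of covariances. The vector $v(g,X)$ models $\sqrt m\,\Phi_g(X,|X|)$. For $X\subseteq T$ write $v(g;X,T)=v(g,T)-v(g,X)$. Then
\begin{equation}\label{eq:inner}
\langle v(g;X,T),v(g',Y)\rangle=\int gg'\,\frac{e^{p|T\cap Y|}-e^{p|X\cap Y|}}p\,dp .
\end{equation}
In particular,
\begin{equation}\label{eq:orth}
v(g;X,T)\perp v(g',Y)\ \text{ if }Y\subseteq X,\qquad
\|v(g;X,T)\|^2=\int g^2\mu_{|T\setminus X|}\,dp\le t\int g^2e^{pt}\,dp .
\end{equation}

\begin{definition}
A \emph{step} is a union $T=A\cup B$ with $b,d>0$, together with a number $w\ge0$. With the weights \eqref{eq:weights}, its \emph{error vector} is
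\[\Delta=v(\varphi;A,T)+v(\psi;B,T).\]
The step is \emph{admissible} if $w(t+3d/2)\le V$.
\end{definition}

When $w=0$ the step is admissible, and $V$ and $\|\Delta\|^2$ both equal
\[
V_0=\Big(\int\frac{dp}{\mu_b}\Big)^{-1}=\Big(\sum_{k\ge0}(t+kb)^{-2}\Big)^{-1}.
\]

\begin{lemma}\label{lem:sum}
For $u,b>0$,
\[
bu\le\Big(\sum_{k\ge0}\big(u+(k+\tfrac12)b\big)^{-2}\Big)^{-1}\le bu+\frac{b^3}{12u}.
\]
In particular, $b\tau\le V_0\le b\tau+b^3/(12\tau)$.
\end{lemma}
\begin{proof}
Scale so that $b=1$. By convexity the sum is at most $\int_u^\infty y^{-2}dy=1/u$. For the other direction let $f(x)=x/(x^2+1/12)$. Then
\[
f(y-\tfrac12)-f(y+\tfrac12)=\frac{y^2-1/3}{y^4-y^2/3+1/9}\le\frac1{y^2},
\]
so by telescoping the sum is at least $f(u)$.
\end{proof}

\subsection{One Step Stays Within Budget}

\begin{lemma}\label{lem:one}
If $b\le d$ and $w$ is standard, then $\|\Delta\|^2\le b\tau$ and $w(t+3d/2)\le\frac{15}{16}V$.
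\end{lemma}
\begin{proof}
Both claims are invariant under scaling $(t,b,d)$, so take $t=1$. Put $u=u(p)=1-e^{-pd}$.

\emph{The value of $V$.} We have $V=V_0(1+\int Q/\mu_b\,dp)$ and $Q/\mu_b=\psi\cdot u/(1-e^{-pb})$. The ratio $u/(1-e^{-pb})$ is nonincreasing because $d\ge b$. The weight $\psi$ has integral zero and changes sign once, from positive to negative. Hence $\int Q/\mu_b\,dp\ge0$, and $V\ge V_0\ge b\tau$. The second claim follows:
\[
w(1+\tfrac32d)=b\tau\cdot\frac b{b+d}\cdot\frac{1+2d}{1+d}\cdot\frac{1+\frac32d}{1+d}\le V\cdot\frac12\cdot\frac32\cdot\frac54 .
\]

\emph{Expanding the norm.} By \eqref{eq:inner},
\[
\|\Delta\|^2=\int\big(\varphi^2\mu_b+\psi^2\mu_d+2\varphi\psi\mu_bu\big)\,dp .
\]
Under the probability density $V_0/\mu_b$, the function $V-Q$ has mean $V_0$, and its variance is at most the second moment of $Q$. So the first term integrates to at most $V_0+\int Q^2/\mu_b\,dp$. The last term is $2V\psi u-2\psi^2\mu_du$, and $\int\psi u\,dp=-wd/(1+d)^2$. Therefore
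\[
\|\Delta\|^2\le V_0-\frac{2Vwd}{(1+d)^2}
+w^2\int(1-p)^2e^{-p}\,\frac up\Big(\frac u{1-e^{-pb}}+1-2u\Big)dp .
\]
Since $1/(1-e^{-pb})\le1+1/(pb)$ and $1-u\le u/(pd)$, the last bracket is at most $(1/b+1/d)\,u/p$. Thus
\begin{equation}\label{eq:norm}
\|\Delta\|^2\le V_0-\frac{2Vwd}{(1+d)^2}+w^2\,\frac{b+d}{bd}\,F,
\qquad F=\int(1-p)^2e^{-p}\frac{u^2}{p^2}\,dp .
\end{equation}

\emph{Bounding $F$.} Writing $u/p=\int_0^de^{-px}dx$ gives $F=\int_0^d\int_0^dk(x+y)\,dx\,dy$, where
\[
k(z)=\int(1-p)^2e^{-p(1+z)}dp=\frac1{(1+z)^2}+\frac{z(z-1)}{(1+z)^3}\le\frac1{(1+z)^2}+\frac{(z-1)_+}8 .
\]
Let $\xi=d^2/(1+2d)$. Integrating, and using $2d-1\le d^2\le1$,
\[
F\le\ln(1+\xi)+\frac{(2d-1)_+^3}{48}\le\ln(1+\xi)+\frac{d^4}{48}.
\]
Also
\[
\xi-\ln(1+\xi)\ge\frac{\xi^2}{2(1+\xi)}=\frac{d^4}{2(1+2d)(1+d)^2}\ge\frac{d^4}{24}.
\]
So $F\le\xi$.

\emph{Conclusion.} Substitute $F\le\xi$, $V\ge b\tau$, Lemma~\ref{lem:sum}, and \eqref{eq:w} into \eqref{eq:norm}:
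\[
\|\Delta\|^2\le b\tau+\frac{b^3}{12\tau}-\frac{b^3\tau^2\,d(1+2d)}{(1+d)^4(b+d)} .
\]
It remains to show that $12\tau^3d(1+2d)\ge(1+d)^4(b+d)$. The left side decreases in $b$ and the right side increases, so we may take $b=\min(d,1-d)$. For $d\le1/2$ the inequality reads
\[6(1-d/2)^3\ge(1+d)^4/(1+2d).\]
Here the left side decreases in $d$, the right side increases, and both are $81/32$ at $d=1/2$. For $d\ge1/2$ it reads $\frac32d(1+2d)\ge1+d$, that is, $(2d-1)(3d+2)\ge0$.
\end{proof}

\subsection{Two Steps Are Never Positively Correlated}

The next lemma places no restriction on how the later input $B^*$ meets the sets of the earlier step. This is what allows arbitrary merge graphs.

\begin{lemma}\label{lem:two}
Let $\Delta$ be the error vector of an admissible step $T=A\cup B$. Let $\Delta^*$ be the error vector of any step $T^*=A^*\cup B^*$ with $T\subseteq A^*$. Then $\langle\Delta,\Delta^*\rangle\le0$.
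\end{lemma}
\begin{proof}
By \eqref{eq:orth}, $\Delta\perp v(\varphi^*;A^*,T^*)$. By \eqref{eq:inner},
\[
\langle\Delta,v(\psi^*,T^*)\rangle=\int\psi^*(\varphi\mu_b+\psi\mu_d)\,dp=V\int\psi^*\,dp=0 .
\]
Hence $\langle\Delta,\Delta^*\rangle=-\langle\Delta,v(\psi^*,B^*)\rangle$.

Suppose $B^*$ misses $\ell$ elements of $T$, of which $j$ lie in $T\setminus A$ and $k$ lie in $T\setminus B$. These two sets are disjoint, so $\ell\ge j+k$. By \eqref{eq:inner}, $\langle\Delta,v(\psi^*,B^*)\rangle=\int\psi^*f\,dp$, where
\[
f=(V-Q)\rho_1+Q\rho_2,\qquad
\rho_1=e^{-p\ell}\,\frac{1-e^{-p(b-j)}}{1-e^{-pb}},\qquad
\rho_2=e^{-p\ell}\,\frac{1-e^{-p(d-k)}}{1-e^{-pd}} .
\]
We use two facts.
\begin{enumerate}
\item[(i)] Both $e^{pk}\rho_1$ and $\rho_2$ are nonincreasing. Indeed, $\rho_1=e^{-p(\ell-j)}(e^{p(b-j)}-1)/(e^{pb}-1)$, the last ratio is nonincreasing, and $\ell-j\ge k$. The same argument applies to $\rho_2$.
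\item[(ii)] $\rho_1-\rho_2\le\rho_1k/d$. Indeed, by the concavity of $1-e^{-x}$, we have $\rho_2\ge e^{-p\ell}(1-k/d)\ge\rho_1(1-k/d)$.
\end{enumerate}
Recall that $Q=w(1-pt)\int_0^de^{-px}dx$.

First let $p\le1/t$. Then $0\le Q\le wd\le V$, and by admissibility
\[0\le-Q'\le wd(t+d/2)\le d(V-wd)\le d(V-Q).\]
By (i) and (ii),
\[
f'=(V-Q)\rho_1'+Q\rho_2'-Q'(\rho_1-\rho_2)\le-(V-Q)k\rho_1+(V-Q)k\rho_1=0 .
\]
Next let $p\ge1/t$. Then $0\le-Q\le wtd(p-1/t)\le Vd(p-1/t)$. By (ii) and then (i),
\[
f=V\rho_1-Q(\rho_1-\rho_2)\le V\rho_1\big(1+k(p-1/t)\big)\le V\rho_1e^{k(p-1/t)}\le V\rho_1(1/t)=f(1/t).
\]
So $f$ is nonincreasing up to $1/t$, and never exceeds $f(1/t)$ afterwards. Since $1/t^*\le1/t$, the difference $f(p)-f(1/t^*)$ is nonnegative for $p\le1/t^*$ and nonpositive for $p\ge1/t^*$. The weight $\psi^*$ has the same signs and has integral zero. Therefore $\int\psi^*f\,dp=\int\psi^*\,(f-f(1/t^*))\,dp\ge0$.
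\end{proof}

\section{Analysis of Relay Fishmonger}\label{sec:analysis}

In Sections~\ref{sec:lin} and~\ref{sec:var} we fix the hash values of the pilot, assume that it is good, and store everything exactly. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable. We assume $\beta\le1/30$ and $\gamma\le\beta/12$.

\subsection{Linearization}\label{sec:lin}

Let $X$ be the set at a node and $x=|X|$. A weight $g$ is \emph{$C$-tame for $X$} if it vanishes for $p>C/x$ and $\sup|g|+\TV(g)\le Cx$.

\begin{lemma}\label{lem:lin}
We have $\|\hat x-x\|_4=O(x/\sqrt m)$. If $g$ is $C$-tame for $X$, and $g'$ is $C$-tame for a set $Y$ of size $y$, then
\begin{gather}
\Big\|\Phi_g(X,\hat x)-\Phi_g(X,x)+(\hat x-x)\int g\,dp\Big\|_2=O_C(x/m),\label{eq:taylor}\\
m\,\E\big[\Phi_g(X,x)\Phi_{g'}(Y,y)\big]=\langle v(g,X),v(g',Y)\rangle+O_C(xy/m).\label{eq:cov}
\end{gather}
\end{lemma}
\begin{proof}
A sum of independent centered variables $W_i$ has fourth moment at most $\sum_i\E W_i^4+3(\sum_i\E W_i^2)^2$. By \eqref{eq:riemann}, $\E R=(1+O(1/m))/x$ and $\sum_i\E(p_iZ_i)^q=O(m/x^q)$ for $q=2,4$. So $\|R-1/x\|_4=O(1/(x\sqrt m))$. Clipping ensures that $|\hat x-x|\le4\tilde x^2|R-1/x|$, which proves the first claim.

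Regard $\Phi_g(X,\cdot)$ as a function of its second argument. Its derivative at $x$ is $-m^{-1}\sum_ig(p_i)p_iZ_ie^{p_ix}$, with mean $-\int g\,dp+O_C(1/m)$. Since $\sum_i|g(p_i)p_ie^{p_ix}|^q=O_C(m)$ for $q=2,4$, the derivative is within $O_C(m^{-1/2})$ of $-\int g\,dp$ in $L^4$. The second derivative is $O_C(1/x)$ throughout $[0,3x]$, an interval that contains $\hat x$. Taylor's theorem and the Cauchy--Schwarz inequality give \eqref{eq:taylor}.

The left side of \eqref{eq:cov} is $m^{-1}\sum_iG(p_i)$ for $G=gg'(e^{p|X\cap Y|}-1)$. As $\TV(G)=O_C(xy)$, the claim follows from \eqref{eq:riemann}.
\end{proof}

\subsection{The Variance}\label{sec:var}

\begin{theorem}\label{thm:var}
For every $\delta>0$ there are $\beta,\gamma,K,m_0$ such that, for $m\ge m_0$ and any good pilot, every node of every merge graph satisfies
\[\E(\hat\lambda-\lambda)^2\le(1+\delta)\frac{\lambda^2}{2m}.\]
\end{theorem}
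\begin{proof}
We choose $\beta$ first, then $\gamma$ and $K$, and then $m_0$. Constants in an unsubscripted $O(\cdot)$ are absolute.

\emph{Segments.} From the given node, follow the inputs called $A$ back to a source, and read this path forwards. The pilot determines the path and all the weights used on it. Divide the path into \emph{segments}. Each long merge is a segment, and so is each maximal run of consecutive short merges with the same $r$. By telescoping, a run that starts at $A$ and ends at $T$ adds $D_r(re^{-pr};A,T)$ to the estimate. Runs with $A=T$ add zero, and we drop them.

Let segment $j$ lead from $A_j$ to $T_j$. Then $A_1$ is a singleton, $T_j=A_{j+1}$, and
\begin{equation}\label{eq:budget}
\sum_jb_j\tau_j=\sum_j\frac{t_j^2-a_j^2}2=\frac{\lambda^2-1}2 .
\end{equation}
Pilot estimates never decrease along the path. So for each power $r$ of $e^\beta$, at most one run and one long merge start with $\tilde a\in[r,e^\beta r)$. In a run, $a$ and $t$ lie in $[e^{-3\beta}r,e^{3\beta}r]$. In a long merge $|B|\le e^{2\gamma}a$, and so
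\begin{equation}\label{eq:long}
t\le3a,\qquad |B|\ge b\ge(1-e^{2\gamma-\beta})t\ge\beta t/2,\qquad d\ge b-3\gamma t\ge\beta t/4 .
\end{equation}
Summing a geometric series gives $\sum_jt_j=O(\lambda/\beta)$, whatever the length of the path.

\emph{Ideal steps.} To each segment we assign a step, defined from the \emph{true} cardinalities, with error vector $\Delta_j$. We claim that it is admissible and that $\|\Delta_j\|^2\le(1+O(\beta))b_j\tau_j$.

For a long merge we use its two inputs and the standard $w$. By \eqref{eq:long}, the point $(b/t,d/t)$ lies in the compact set $\{(x,y):x,y\ge\beta/4,\ x+y\le1\}$, within $3\gamma$ of the part where $x\le y$. The quantities $w/t$, $V/t^2$, and $\|\Delta\|^2/t^2$ are continuous on this set. For small $\gamma$ the claim follows from Lemma~\ref{lem:one}.

For a run we use $B=T\setminus A$ and $w=0$. With $g=re^{-pr}$,
\[
\|v(g;A,T)\|^2=\int_a^t\frac{r^2\,dy}{2r-y}\le(1+O(\beta))b\tau,\qquad
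\langle v(g;A,T),\Delta_j\rangle=V_0\int g\,dp=V_0=\|\Delta_j\|^2 .
\]
So $v(g;A,T)=\Delta_j+e_j$, where $e_j=v(g-\varphi;A,T)$ is orthogonal to $\Delta_j$. This proves the claim. Since $V_0\ge b\tau$, it also gives $\|e_j\|^2=O(\beta)b_j\tau_j$. Put $e_j=0$ for long merges.

The $e_j$ are pairwise orthogonal by \eqref{eq:orth}. From Lemma~\ref{lem:two} and \eqref{eq:budget} we get
\begin{equation}\label{eq:ideal}
\Big\|\sum_j\Delta_j\Big\|^2\le(1+O(\beta))\frac{\lambda^2}2,\qquad
\Big\|\sum_je_j\Big\|^2=O(\beta)\lambda^2 .
\end{equation}

\emph{Actual weights.} Segment $j$ adds one or two terms of the form $D_r(g;X,T)$. Let $v_j$ be the sum of the corresponding vectors $v(g^r;X,T)$. By \eqref{eq:weights} and \eqref{eq:long}, each of these weights $g$, and each ideal weight of a long merge, satisfies
\[
|g(p)|+t^{-1}\Big|\frac{dg}{dp}\Big|\le C_\beta\,t\,(1+pt)e^{-0.9pt}.
\]
Hence $g^r$ is $O_{\beta,K}(1)$-tame for both $X$ and $T$. After scaling to $t=1$, the weights are continuous in their parameters, which range over a compact set. The pilot's parameters are within $O(\gamma)$ of the true ones. So by \eqref{eq:orth} and dominated convergence, we can take $\gamma$ small enough and $K$ large enough that in every segment
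\begin{equation}\label{eq:close}
\|v_j-\Delta_j-e_j\|\le\beta^2t_j\qquad\text{and}\qquad\int|g-g^r|\,dp\le\beta^2 .
\end{equation}
With \eqref{eq:ideal}, this gives $\|\sum_jv_j\|\le(2^{-1/2}+O(\sqrt\beta))\lambda$.

\emph{The actual error.} The main weights integrate to $1$ and the corrections to $0$. So $\hat\lambda-\lambda$ is the sum, over all terms, of $D_r(g;X,T)-(t-x)\int g\,dp$. By \eqref{eq:taylor}, each such difference equals
\[
\Phi_{g^r}(T,t)-\Phi_{g^r}(X,x)\;+\;\big((\hat t-t)-(\hat x-x)\big)\int(g-g^r)\,dp,
\]
up to an error of $L^2$ norm $O_{\beta,K}(t/m)$. The second part has norm $O(\beta^2t/\sqrt m)$. Let $\Lambda$ be the sum of all the first parts. By \eqref{eq:cov}, $m\E\Lambda^2=\|\sum_jv_j\|^2+O_{\beta,K}(\lambda^2/m)$. Using $\sum_jt_j=O(\lambda/\beta)$ once more,
\[
\|\hat\lambda-\lambda\|_2\le\frac\lambda{\sqrt m}\Big(\frac1{\sqrt2}+O(\sqrt\beta)+O_{\beta,K}(m^{-1/2})\Big).
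\]
The theorem follows by taking $\beta$ small and $m_0$ large.
\end{proof}

\subsection{The Space}\label{sec:space}

\begin{lemma}\label{lem:code}
There is a prefix-free code for $S$ such that, for every $\delta>0$ and nonempty $X\subseteq[U]$, the codeword of $S(X)$ has at most $(H_0+\delta)m+\log_2U+2$ bits, except with probability $O(2^{-\Omega_\delta(m)})$.
\end{lemma}
\begin{proof}
Let $P_n$ be the law of the sketch of $n$ elements. Encode $S$ by an integer $n\in[U]$, followed by the Shannon codeword of $S$ under $P_n$, with $n$ chosen to make this shortest. It suffices to bound $-\log_2P_x(S)$ for $x=|X|$.

For $0<\theta\le1/2$ let $h_\theta(q)=\theta^{-1}\log_2(q^{1-\theta}+(1-q)^{1-\theta})$. This R\'enyi entropy has total variation $2$ on $[0,1]$, and decreases to $h(q)$ as $\theta\to0$. Also $\int h_{1/2}(e^{-p})\,dp/p<\infty$. So we can fix $\theta$ with $\int h_\theta(e^{-p})\,dp/p\le H_0+\delta/2$. By independence and \eqref{eq:riemann},
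\[
\log_2\E\,P_x(S)^{-\theta}=\theta\sum_ih_\theta(e^{-p_ix})\le\theta\big((H_0+\delta/2)m+2\big).
\]
Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the constants of Theorem~\ref{thm:var}, and let
\[m=\big\lceil(1+2\delta)\epsilon^{-2}/2+C'\log(NU/\epsilon)\big\rceil\]
for a large $C'=C'(\delta)$. Allot to $S$ the number of bits in Lemma~\ref{lem:code}. Round each increment of $\hat\lambda$ to a multiple of $1/(Nm)$, which changes any estimate by at most $1/m$. Allot to $\hat\lambda$ the range $[-NmU,NmU]$. If either field overflows, the summary enters a failure state, which is inherited by later merges and has estimate $0$. With the pilot, the size is $(H_0+\delta)m+O_\delta(\log(NUm)\log\log U)$.

Outputs lie in $[0,U]$, so a bad pilot contributes at most $m^{-2}$ to the relative MSE. Suppose the pilot is good. By Lemma~\ref{lem:code}, some sketch overflows with probability $O(N2^{-\Omega_\delta(m)})=O(m^{-2})$. By Theorem~\ref{thm:var} and Markov's inequality, some $\hat\lambda$ overflows with probability $O(m^{-2})$. A failure causes relative error $1$. In total the relative MSE is at most
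\[
\frac{1+\delta}{2m}+O(m^{-3/2})\le\frac{1+2\delta}{2m}\le\epsilon^2 .
\]
Rescaling $\delta$ gives the stated size.
\end{proof}

\section{Analysis of Relay LogLog}\label{sec:ll}

For smoothed, Poissonized \LogLog{} we take the rates $p_i=2^{-i/m}$, so \eqref{eq:riemann} holds with $m/\ln2$ in place of $m$. The \emph{columns} are the residue classes modulo $m$. Each column has a register that holds the largest index hit in it. Let $F_i(X)$ indicate that $X$ hits none of the cells $i,i+m,i+2m,\dots$. This can be read from the registers, and $\E F_i(X)=e^{-2p_i|X|}$.

\Relay{} \LogLog{} uses the same pilot, and chooses $A$ as before. It has no correction term. Let $I=\{i:1/K\le p_i\tilde t\le K\}$, and let $g_y(p)=py/(e^{py}-1)$, with $g_0=1$. Define
\begin{align*}
Y_z&=\sum_{i\in I}g_{\tilde b}(p_i)F_i(A)\big(F_{i+m}(T)-e^{p_iz}F_i(T)\big),\\
G(y)&=\sum_{i\in I}g_{\tilde b}(p_i)F_i(A)\big(e^{-p_iy}-e^{p_i\tilde b-2p_iy}\big)\qquad\text{for }|y-\tilde b|\le3\gamma\tilde t .
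\end{align*}
Extend $G$ to the real line by its tangents at the two endpoints. The merge rule is $\hat\lambda_T=\hat\lambda_A+D$, where $D=G^{-1}(Y_{\tilde b})$. If $F_i(A)=0$ for all $i\in I$, we set $D=0$.

\begin{theorem}\label{thm:ll}
There are constants $K,\gamma,C$ such that, for $m\ge C\log(NU)$, \Relay{} \LogLog{} has relative MSE $0.815/m$ on $N$ nodes. Besides its $m$ registers it uses $O(\log(NUm)\log\log U)$ bits.
\end{theorem}
\begin{proof}
We choose $K$, then $\gamma$, then $C$. Implied constants may depend on $K$. Fix a good pilot, so that $|b-\tilde b|\le3\gamma\tilde t$.

\emph{One merge.} Condition on all hits by elements of $A$, and put
\[
\Gamma=\sum_{i\in I}g_b(p_i)F_i(A)\,p_ie^{-p_ib}=\Theta(1/t)\sum_{i\in I}F_i(A).
\]
Suppose $\Gamma>0$. Comparing term by term, $G'=(1+O(\gamma))\Gamma$ everywhere, and $G'$ has Lipschitz constant $O(\Gamma/t)$. In particular, $G$ is invertible. Also $\E Y_{\tilde b}=G(b)$.

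Term $i$ of $Y_b$ has mean zero given the hits in all cells of larger index, so the terms are uncorrelated. Hence
\[
\Var Y_b=\sum_{i\in I}g_{\tilde b}(p_i)^2F_i(A)(1-e^{-p_ib})=(1+O(\gamma))\,b\Gamma .
\]
The difference $Y_{\tilde b}-Y_b$ is a combination of the $F_i(T)$, $i\in I$, with coefficients $O(\gamma)$. Columns are independent, each has $O(1)$ cells in $I$, and $\Var F_i(T)\le2p_ibF_i(A)$. So this difference has variance $O(\gamma^2b\Gamma)$, and $\Var Y_{\tilde b}=(1+O(\gamma))b\Gamma$. The bounds on $G'$ and Taylor's theorem now give
\begin{equation}\label{eq:ll}
\Var D\le(1+O(\gamma))\frac b\Gamma,\qquad|\E D-b|=O\Big(\frac b{t\Gamma}\Big).
\end{equation}
Since $Y_{\tilde b}$ and $G(b)$ are $O(t\Gamma)$, we always have $|D-b|=O(t)$. This also holds when $\Gamma=0$.

\emph{The size of $\Gamma$.} Now average over the hits of $A$. By \eqref{eq:riemann}, for large $K$ and $m$, the ratio of $(\ln2)\E\Gamma/m$ to the following integral is arbitrarily close to $1$. With $u=2a+3b/2$, Lemma~\ref{lem:sum} gives
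\[
\int g_b(p)e^{-p(2a+b)}dp=b\sum_{k\ge2}(2a+kb)^{-2}\ge\Big(u+\frac{b^2}{12u}\Big)^{-1},
\]
where the case $b=0$ is read as a limit. Since $b\le|B|\le e^{2\gamma}a$,
\[
u+\frac{b^2}{12u}\le\Big(\frac76+\frac1{126}+O(\gamma)\Big)(2a+b),\qquad\text{and}\qquad\Big(\frac76+\frac1{126}\Big)\ln2<0.8142 .
\]
Call the merge \emph{typical} if $\Gamma\ge m/(0.8143(2a+b))$. The $m$ columns contribute independent amounts of size $O(1/t)$ to $\Gamma$. By Hoeffding's inequality, a merge is typical with probability $1-e^{-\Omega(m)}$. For a typical merge, \eqref{eq:ll} bounds the conditional variance by $0.8145(t^2-a^2)/m$ and the conditional bias by $O(b/m)$.

\emph{Summing.} Follow the path of inputs $A$, as in Theorem~\ref{thm:var}. The conditionally centered increments, multiplied by the indicators of typicality, are martingale differences. Their total variance is at most $0.8145\lambda^2/m$. The biases of typical merges sum to $O(\lambda/m)$. Atypical merges contribute $O(N\lambda e^{-\Omega(m)})$ in $L^2$. Rounding and a bad pilot are handled as in Section~\ref{sec:space}, and here $|\hat\lambda|=O(NU)$ whenever the pilot is good.
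\end{proof}

\section{Optimality of Relay Fishmonger}\label{sec:opt}

\begin{definition}
An \emph{annotated sketch} has a strictly mergeable \emph{core} with countably many states, driven by i.i.d.\ hash values. When elements are inserted one at a time, its estimate is an arbitrary function of the list of those hash values that changed the core.
\end{definition}

Every \Martingale{} transform of such a core is an annotated sketch. So is \Relay{} \fishmonger{} without the overflow rule. Its core is $S$ together with the pilot, and an insertion that leaves the core unchanged is a short merge with increment zero. By \eqref{eq:riemann}, the entropy of $S$ is at most $H_0m+2$. So the constant in the next theorem is attained. The theorem extends the bound of~\cite{PWY21} to cores that are not linearizable and to biased estimators.

\begin{theorem}\label{thm:lower}
For every $\delta>0$ there are $\epsilon_0,C>0$ such that the following holds for $\epsilon<\epsilon_0$ and $U\ge C\epsilon^{-3}$. Let $S_n$ be the core of an annotated sketch after $n$ distinct insertions. If the relative MSE is at most $\epsilon^2$ for all $n\le U$, then $M=\max_{n\le U}H(S_n)$ is at least $(H_0/2-\delta)\epsilon^{-2}$ bits.
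\end{theorem}
\begin{proof}
Let $h_1,h_2,\dots$ be i.i.d.\ hash values, and let $c(n)$ be the probability that $h_{n+1}$ changes $S_n$. We fix a small $\eta$, then a large $k_0$, then a large $L$, and let $\epsilon\to0$. Put
\[
t_0=\lceil\epsilon^{-3}\rceil,\qquad t_k=(1+\eta)^kt_0,\qquad b_k=t_k-t_{k-1},\qquad n_1=\lceil3t_L\rceil,\qquad W=\sum_{\nu=t_0}^{n_1}c(\nu).
\]
Choose $C$ so that $n_1\le U$. We bound $W$ from both sides.

\emph{Accuracy requires many changes.} Insert $t_0$ elements, and then run $L$ phases of unit duration. In phase $k$, new elements arrive as a Poisson process of rate $\theta_k$. Give the $\theta_k$ independent squared-cosine priors on $[b_k,(1+\eta)b_k]$. Such a prior vanishes at its endpoints and has Fisher information $4\pi^2/(\eta b_k)^2$.

An observer sees the first $t_0$ hash values, and the times and values of all later arrivals that change the core. Let $J_k$ be the number of changes in phase $k$. Let $P_k$ be the integral over that phase of the current probability of a change. The likelihood is proportional to $\prod_k\theta_k^{J_k}e^{-\theta_kP_k}$. The scores $J_k/\theta_k-P_k$ are martingale increments, so the Fisher matrix $\mathcal I(\theta)$ is diagonal, with entries $\E_\theta J_k/\theta_k^2$.

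After phase $n$ the observer can compute $\hat\lambda$ and clip it to $[0,n_1]$. This estimates $t_0+\theta_1+\dots+\theta_n$ with mean squared error at most $(1+O(\eta))\epsilon^2t_n^2$. Indeed, the Poisson fluctuation is $O(\sqrt{t_n})=o(\epsilon t_n)$, and the count exceeds $n_1$ with probability only $e^{-\Omega(t_0)}$. The van Trees inequality~\cite{GL95} states that any estimator of $\mathbf 1^\top\theta$ has Bayes risk at least $\mathbf 1^\top(\E\,\mathcal I(\theta)+\mathcal I_{\rm prior})^{-1}\mathbf 1$. With $z_k=\E J_k+4\pi^2/\eta^2$, it gives
\[
(1+O(\eta))\,\epsilon^2\ge\sum_{k\le n}\frac{b_k^2}{t_n^2\,z_k}.
\]
Sum this over $n\le L$. For $k\le(1-\eta)L$ we have $\sum_{n=k}^Lb_k^2/t_n^2\ge(1-O(\eta))\eta/2$. So $\sum_{k\le(1-\eta)L}1/z_k\le(2+O(\eta))\epsilon^2L/\eta$. By the Cauchy--Schwarz inequality, $\sum_kz_k\ge(1-O(\eta))\eta L/(2\epsilon^2)$. Since $\sum_k\E J_k\le W+o(1)$,
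\begin{equation}\label{eq:many}
W\ge(1-O(\eta))\frac{\eta L}{2\epsilon^2}.
\end{equation}

\emph{Many changes require entropy.} As in lower bounds for membership filters~\cite{CFGMW78,LP13}, we use the fact that the state must recognize every inserted value. Measure information in nats. The chain rule gives $M\ln2\ge\sum_{j\le n}I(S_n;h_j\mid h_{<j})$ for $n\le U$.

Fix $h_{<j}$ and a value $y$, and let $q$ be the conditional probability that $y$ would change $S_n$. Given also that $h_j=y$, this event is impossible. So the divergence of the second conditional law of $S_n$ from the first is at least $-\ln(1-q)=\sum_{k\ge1}q^k/k$.

Let $i=n-j+1$, and extend $h_{<j}$ in $k$ independent ways, by $i$ values each. Then $q^k$ is the probability that $y$ changes all $k$ resulting cores. By strict mergeability, if $y$ changes the core of their union, then it changes each of them. The union has $n+(k-1)i$ values. Averaging over $y$ and $h_{<j}$, we obtain
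\[
M\ln2\ge\sum_{k=1}^{k_0}\frac1k\sum_{i=1}^nc\big(n+(k-1)i\big).
\]
Divide by $n$ and sum over $t_0/k_0\le n\le n_1$. Consider the coefficient of $c(\nu)$ for $t_0\le\nu\le n_1$. The term $k=1$ contributes $1$. A term $k\ge2$ contributes $1/k$ times the sum of $1/n$ over $\nu/k\le n<\nu$ with $n\equiv\nu\pmod{k-1}$, which is $\frac{\ln k}{k(k-1)}+o(1)$. Summation by parts gives
\[
1+\sum_{k\ge2}\frac{\ln k}{k(k-1)}=1+\sum_{k\ge1}\frac{\ln(1+1/k)}k=H_0\ln2 .
\]
On the left, the sum of $1/n$ is at most $\eta L+\ln(4k_0)$. Hence $M(\eta L+\ln(4k_0))\ge(H_0-\eta)W$. With \eqref{eq:many} and $L$ large, this gives $M\ge(1-O(\eta))H_0/(2\epsilon^2)$.
\end{proof}

\section{Conclusion}

The \MVP{} of \Martingale{} \fishmonger{} can be attained under arbitrary merges, and no annotated sketch does better even on one stream. What must be given up is only that the estimate be the same for every order of merging.

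Several questions remain. For \LogLog{} we reach $0.815/m$, and we do not know whether the single-stream value $(\ln2)/m$ can be attained under merges. Our bounds are asymptotic. The pilot is there to make the choice of path independent of the errors, and an analysis that dispensed with it would be valuable at practical sketch sizes. Finally, Theorem~\ref{thm:lower} says nothing about summaries whose entire state depends on the order of merging, and we make no claim that $H_0/2$ is optimal among those.

\end{document}
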